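# Monotone lifts: a short proof for $(t,s)$-burst correcting codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $(t,s)$-burst replaces $t$ consecutive symbols of a word by $s$ arbitrary symbols. Lu and Zhang constructed binary codes correcting such a burst with redundancy $\log n+(t-s-1)\log\log n+O(1)$ for $t\ge 2s$, and $\log n+9$ for $(t,s)=(3,1)$. We give a short proof, with no case analysis, of the stronger bound $\log n+O(1)$ for all $t>s$ and all alphabets. This bound was first obtained by Sun, Lu, Zhang and Ge. We lift a word to a monotone integer sequence in which the burst changes only a few terms. A monotone sequence is determined by its multiset of terms, so it suffices to correct a multiset. The same method gives redundancy $\log n+7.17$ for $(3,1)$-bursts.

## 1. Introduction

Let $\Sigma_q=\{0,\dots,q-1\}$. A *$(t,s)$-burst* turns $x=u\alpha v\in\Sigma_q^n$ into $z=u\beta v$, where $|\alpha|=t$ and $|\beta|=s$. A code $\mathcal C\subseteq\Sigma_q^n$ *corrects a $(t,s)$-burst* if no $z$ arises in this way from two distinct codewords. Its *redundancy* is $\log(q^n/|\mathcal C|)$. Logarithms are to base 2, and $q,t,s$ are fixed in asymptotic statements.

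### Known results

Schoeny, Wachter-Zeh, Gabrys and Yaakobi [2] introduced $(2,1)$-bursts. Lu and Zhang [1] introduced the general model and showed that, for $t,s\ge1$, binary codes need redundancy at least $\log(n-t+2)+t-1$. Their main results are two explicit binary constructions.

* **[1, Theorem 6].** For $t\ge2s\ge2$, redundancy $\log n+(t-s-1)\log\log n+O(1)$ is achievable (see also Ye and Elishco [3]). The proof interleaves $t-s$ rows. One row uses a run-length-limited version of the $(2,1)$-burst code of [2] to locate the burst approximately. The other rows use a variant of the shifted Varshamov–Tenengolts (VT) code.
* **[1, Theorem 7].** For $(t,s)=(3,1)$, redundancy $\log(320n)<\log n+9$ is achievable. The proof uses Levenshtein's code for two adjacent deletions [6] and treats four further error patterns. Two of these are worked out, in five cases each.

Sun, Lu, Zhang and Ge [4] obtained $\log n+O(1)$ for all $q,t,s$. For $t>s$ they reduce to $(b,b-1)$-bursts over an alphabet of size $q^{t-s}$. They solve the binary version of that problem by adding three kinds of sum constraints to a single-deletion code, and then pass to larger alphabets with further constraints.

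Recently Ye and Ge [5] obtained $\log n+O(1)$ in a more general model, in which one code handles all bounded pairs $t\ne s$ at once. Like [1, 3, 4], the present paper concerns one prescribed pair $(t,s)$.

### Results

As in [1], a construction is an explicit list of checksums. The words with any given checksum values form a code, and the pigeonhole principle supplies a large one.

**Theorem 1.** Let $q\ge2$ and $n\ge t>s\ge0$. Put
$$d=t-s,\qquad Q=q^d,\qquad b=\lceil t/d\rceil+1 .$$
The words of $\Sigma_q^n$ with any given values of the checks (A), (B), (C) in Section 3 form a $(t,s)$-burst correcting code. For some choice of the values, its redundancy is at most
$$\log n+4b^2\log(4b^2Q).$$

If $q=2$ and $t\ge2s$, then $b\le3$, so the redundancy is at most $\log n+36(t-s)+187$. This gives [1, Theorem 6] without the $\log\log n$ term and without any divisibility condition on $n$. We have not optimized the constant.

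**Theorem 2.** Let $n\ge3$. The binary words of length $n$ with any given values of the checks (A′), (B′), (C′) in Section 4 form a $(3,1)$-burst correcting code. For some choice of the values, its redundancy is at most $\log(144n)<\log n+7.17$.

### What is new

The bound $\log n+O(1)$ is due to [4]. Our contribution is the construction and proof of Theorem 1, together with the shorter proof and smaller constant in Theorem 2.

The proof of Theorem 1 uses no auxiliary code, no run-length constraint, no separate binary stage and no classification of error patterns. It relies only on Bertrand's postulate and the following standard consequence of Newton's identities.

> **Fact.** Let $p$ be prime and $N<p$. Two multisets of $N$ elements of $\mathbb F_p$ with the same power sums of degrees $1,\dots,N$ are equal.

Indeed, since $1,\dots,N$ are invertible in $\mathbb F_p$, these power sums determine the polynomial $\prod_u(T-u)$.

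Several ingredients are borrowed.

* Grouping symbols into blocks of length $t-s$ is from [4].
* Check (C) is a form of Levenshtein's run syndrome [6] and of the differential VT syndrome of Nguyen, Cai and Siegel [7].
* Restoring a monotone stretch from its contents goes back to Tenengolts [8].
* Power sums are a standard tool for recovering set differences; see, for example, [9].
* Finding the shape of an error with a small check and its position with a large one is the principle of Fire codes [10].

The step that appears to be new is to use a whole family of monotone lifts. For every burst, one of them changes only locally.

## 2. Lifts

Let $X=X_1\dots X_m$ be a word over $\mathbb Z_Q$ and let $k\in\mathbb Z$. The *$k$-lift* of $X$ is the unique integer sequence $X^k=(X^k_1,\dots,X^k_m)$ which, with $X^k_0=0$, satisfies
$$X^k_l\equiv X_l \pmod Q,\qquad kQ\le X^k_l-X^k_{l-1}<(k+1)Q\qquad(1\le l\le m).$$
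The superscript $k$ is an index. We call the differences $X^k_l-X^k_{l-1}$ *steps*. By uniqueness,
$$X^k_l=X^0_l+kQl. \tag{1}$$

Every lift is monotone: it is nondecreasing if $k\ge0$ and decreasing if $k<0$. Hence, **given $k$, the multiset of terms of $X^k$ determines $X$**. We sort the terms and reduce them modulo $Q$.

*Example.* Let $Q=4$. Replacing the pair $3,2$ by $1$ turns $X=(1,3,2,3,0)$ into $Z=(1,1,3,0)$. The $0$-lifts $(1,3,6,7,8)$ and $(1,1,3,4)$ have different tails. However,
$$X^{-1}=(-3,\mathbf{-5},\mathbf{-6},-9,-12),\qquad Z^{-1}=(-3,\mathbf{-7},-9,-12)$$
differ only at the burst.

## 3. Proof of Theorem 1

### The code

Put $m=\lceil n/d\rceil+b$ and fix a prime $p$ with $2b^2Q<p<4b^2Q$. Given $x\in\Sigma_q^n$, append $md-n$ zeros and read each consecutive block of $d$ symbols as a number in base $q$. This gives a word $X\in\mathbb Z_Q^m$ that determines $x$. The checks are:

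* **(A)** $X^0_m \bmod 2bQ$;
* **(B)** $\sum_{l=1}^m (X^k_l)^e \bmod p$, for $-b\le k<b$ and $1\le e\le 2b-1$;
* **(C)** $\sum_{l=1}^m X^0_l \bmod bQm$.

Since $m\le3n$ and $b\ge2$, the number of possible lists of values is at most
$$2bQ\cdot p^{2b(2b-1)}\cdot bQm\ \le\ 3n\,p^{4b^2-2b+2}\ \le\ n\,p^{4b^2}.$$
The redundancy bound follows by the pigeonhole principle.

### Correctness

Suppose $x$ and $y$ have the same checks and both yield $z$ by a $(t,s)$-burst. Pad $y$ and $z$ with $md-n$ zeros too, and form the block words $Y\in\mathbb Z_Q^m$ and $Z\in\mathbb Z_Q^{m-1}$.

The burst in $x$ starts in some block $i\le m-b$. As $(d-1)+t\le bd$, it lies within blocks $i,\dots,i+b-1$. It shortens the word by exactly one block, so
$$X_l=Z_l\quad(l<i),\qquad X_l=Z_{l-1}\quad(i+b\le l\le m).$$

**Step 1: check (A) selects the lift.** Since $X_{i+b}=Z_{i+b-1}$, we may define an integer $k$ by
$$kQ=Z^0_{i+b-1}-X^0_{i+b}.$$
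The two terms on the right are reached from the common value $Z^0_{i-1}=X^0_{i-1}$ in $b$ and $b+1$ steps respectively, each step lying in $[0,Q)$. Hence $-b\le k<b$.

By (1), $X^k_{i+b}=Z^k_{i+b-1}$, and from there on the two lifts take the same steps. Thus
$$X^k_l=Z^k_l\quad(l<i),\qquad X^k_l=Z^k_{l-1}\quad(i+b\le l\le m). \tag{2}$$
Taking $l=m$ and using (1) gives $kQ=Z^0_{m-1}-X^0_m$. So $z$ and (A) determine $k$ modulo $2b$, and therefore determine $k$. Consequently $Y$ also satisfies (2), with its own index $i$ but with the same $k$.

**Step 2: check (B) gives the shape of the error.** By (2), $X^k$ is obtained from $Z^k$ by replacing $b-1$ *old* terms with $b$ *new* terms. For $v\in\mathbb Z$, let
$$E(v)=(\text{multiplicity of }v\text{ in }X^k)-(\text{multiplicity of }v\text{ in }Z^k).$$
Then $\sum_vE(v)=1$. By monotonicity, all old and new terms lie between $Z^k_{i-1}$ and $Z^k_{i+b-1}$. Each step of $Z^k$ has absolute value at most $bQ$, so the support of $E$ has diameter at most $b^2Q<p/2$. Define $F$ from $Y^k$ in the same way. It has the same total and satisfies the same diameter bound.

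Let $U$ be the multiset consisting of the new terms for $x$ and the old terms for $y$. Let $V$ consist of the new terms for $y$ and the old terms for $x$. Both have $2b-1$ elements, and by (B),
$$\sum_{u\in U}u^e-\sum_{v\in V}v^e=\sum_l (X^k_l)^e-\sum_l (Y^k_l)^e\equiv0\pmod p\qquad(1\le e\le2b-1).$$
By the Fact, $U$ and $V$ agree modulo $p$. Equivalently, $E$ and $F$ have the same sum over each residue class modulo $p$.

Each support meets a residue class at most once. So there is a bijection $u\mapsto u'$ from the support of $E$ to that of $F$, with $u'\equiv u\pmod p$ and $F(u')=E(u)$. For $u,v$ in the support of $E$, the number $(u'-v')-(u-v)$ is a multiple of $p$ of absolute value less than $p$, so it is zero. Thus $u'-u$ is a constant $\lambda$, and $F$ is the translate of $E$ by $\lambda$.

**Step 3: check (C) gives its position.** By (1) and the definitions of $E$ and $F$,
$$\sum_l Y^0_l-\sum_l X^0_l=\sum_l Y^k_l-\sum_l X^k_l=\sum_v vF(v)-\sum_v vE(v)=\lambda\sum_vE(v)=\lambda .$$
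Both supports are nonempty and lie between $0$ and $Z^k_{m-1}$, so $|\lambda|\le|Z^k_{m-1}|<bQm$. Now (C) forces $\lambda=0$.

Hence $E=F$, so $X^k$ and $Y^k$ have the same multiset of terms. Therefore $X=Y$ and $x=y$. ∎

## 4. Proof of Theorem 2

For a small constant we lift the bits themselves rather than blocks, and we replace the power sums by two counts modulo 3.

### The code

Given $x\in\{0,1\}^n$, set $x_0=x_{n+1}=0$. For $0\le l\le n+1$ and $k\in\mathbb Z$, put
$$r_l(x)=\#\{1\le j\le l: x_j\ne x_{j-1}\},\qquad R^k_l(x)=r_l(x)+kl .$$
Then $r_l(x)\equiv x_l\pmod2$. The sequence $R^k(x)$ has steps in $\{k,k+1\}$. It is therefore monotone, and its multiset of terms determines $x$. The checks are:

* **(A′)** $r_{n+1}(x)\bmod 8$;
* **(B′)** the number of odd terms of $R^k(x)$ modulo 3, for $k=0$ and $k=1$;
* **(C′)** $\sum_l r_l(x)\bmod 4n$.

The count in (B′) depends only on the parity of $k$, so (B′) gives it modulo 3 for every $k$. Since $r_{n+1}(x)$ is even, the checks take at most $4\cdot9\cdot4n=144n$ values. This gives the redundancy bound.

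### Correctness

Let $z$ arise from $x$ by a $(3,1)$-burst at position $i$, where $1\le i\le n-2$. Set $z_0=z_{n-1}=0$, and define $r_l(z)$ and $R^k_l(z)$ as above for $0\le l\le n-1$. We show that $z$ and the checks determine $x$.

**The lift.** Since $z_{i+1}=x_{i+3}$, we may define an integer $k$ by
$$2k=r_{i+1}(z)-r_{i+3}(x)=r_{n-1}(z)-r_{n+1}(x).$$
The values $r_{i+1}(z)$ and $r_{i+3}(x)$ are reached from $r_{i-1}(z)=r_{i-1}(x)$ in two and four steps respectively, each step being 0 or 1. So $-2\le k\le1$, and (A′) determines $k$.

We have $R^k_{i+3}(x)=R^k_{i+1}(z)$. Hence $R^k(x)$ is obtained from $R^k(z)$ by replacing the single term $c=R^k_i(z)$ with three new terms. If $k<0$, negate both sequences, including $c$. This preserves parities and negates sums, so we may assume that all steps lie in $\{0,1\}$ or all lie in $\{1,2\}$.

* If the steps lie in $\{0,1\}$, the neighbours of $c$ are within 1 of $c$, and the new terms lie between these neighbours.
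* If the steps lie in $\{1,2\}$, two steps are replaced by four with the same total. So $2,2$ becomes $1,1,1,1$, and the new terms are $c-1,c,c+1$.

Either way, the new terms lie in $\{c-1,c,c+1\}$ and consecutive ones differ by at most 1. Thus one of them is $c$, or all three are equal.

As before, let $E(v)$ be the multiplicity of $v$ in $R^k(x)$ minus that in $R^k(z)$. Write $[v]$ for the indicator function of $v$. We have shown that
$$E=[u]+[v]\ \text{ with }u,v\in\{c-1,c,c+1\},\qquad\text{or}\qquad E=3[c\pm1]-[c]. \tag{3}$$

**The position.** Put $\sigma=\sum_v vE(v)$, the difference between the sums of the two sequences. By (3), $|\sigma-2c|\le3$. As $i$ ranges over $1,\dots,n-2$, the term $c$ varies by at most $2(n-3)$. So $\sigma$ lies in an interval, determined by $z$ and $k$, of length at most $4(n-3)+6<4n$. Hence (C′) determines $\sigma$.

**The shape.** Put $a=\lfloor\sigma/2\rfloor$. By (3), the possibilities for $E$ are as follows.

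| $\sigma$ | $E$ | sum of $E(v)$ over $v\equiv a \pmod 2$ |
|---|---|---|
| $2a$ | $2[a]$ | $2$ |
| $2a$ | $[a-1]+[a+1]$ | $0$ |
| $2a+1$ | $[a]+[a+1]$ | $1$ |
| $2a+1$ | $3[a]-[a-1]$ | $3$ |
| $2a+1$ | $3[a+1]-[a+2]$ | $-1$ |

Check (B′) and $z$ give the sum of $E$ over the odd integers modulo 3. Since $\sum_vE(v)=2$, they give the last column modulo 3. For a given $\sigma$, the entries of that column are distinct modulo 3. So $E$ is determined, and with it the multiset of terms of $R^k(x)$ and the word $x$. ∎

## 5. The lower bound and the case $t<s$

For completeness we prove the two remaining main statements of [1]. Neither was used above. The first shows that, for $s\ge1$, Theorems 1 and 2 are optimal up to an additive constant. The second extends Theorem 1 to $t<s$.

**Proposition 3** ([1] for $q=2$; [4] in general). Let $n\ge t\ge1$ and $s\ge1$. Every $(t,s)$-burst correcting code $\mathcal C\subseteq\Sigma_q^n$ satisfies
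$$|\mathcal C|\le \frac{q^{n-t+1}}{(q-1)(n-t+1)+1}.$$

*Proof.* Fix $x$. For $1\le i\le n-t+1$, let $S_i$ be the set of outcomes of a burst at position $i$. These are the words of length $n-t+s$ that share their first $i-1$ and their last $n-t+1-i$ symbols with $x$. For any word, the indices $i$ for which it lies in $S_i$ therefore form an interval. Hence
$$\Big|\bigcup_i S_i\Big|=\sum_i|S_i|-\sum_i|S_i\cap S_{i+1}|=(n-t+1)q^s-(n-t)q^{s-1}.$$
For distinct codewords these unions are disjoint subsets of $\Sigma_q^{n-t+s}$, and the bound follows. ∎

**Proposition 4** ([1]). For $n\ge\max(t,s)$, a code corrects a $(t,s)$-burst if and only if it corrects an $(s,t)$-burst.

*Proof.* If $n\le t+s$, any two words $x,y$ have a common outcome. Take a word of length $n-t+s\ge2(n-t)$ that begins with the first $n-t$ symbols of $y$ and ends with the last $n-t$ symbols of $x$. The same holds with $t$ and $s$ exchanged.

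Now let $n>t+s$. We claim that $x$ and $y$ have a common outcome exactly when, after possibly exchanging them,
$$x=u\alpha w\beta v,\qquad y=u\alpha'w\beta'v,\qquad |\alpha|=|\beta'|=t,\quad|\alpha'|=|\beta|=s .$$
Given this form, $u\alpha'w\beta v$ is a common outcome.

Conversely, suppose bursts at positions $i\le j$ in $x$ and $y$ give the same word. If $j\ge i+s$, the two inserted strings do not overlap in that word, and we take them as $\alpha'$ and $\beta$. If $j<i+s$, then $x$ and $y$ agree outside an interval of $j-i+t<t+s$ positions, and we may take $w$ empty. This proves the claim.

Exchanging $t$ and $s$ in the displayed condition only exchanges the roles of $x$ and $y$. ∎
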